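\documentclass{article}
\title{Leaf conjugacy for quasi-isometric foliations\\ in every center dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tM}{\tilde M}
\newcommand{\inv}{^{-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{defn}{\bf Definition}

\begin{document}
\maketitle

\begin{abstract}
An absolutely partially hyperbolic diffeomorphism of a nilmanifold whose strong
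foliations are quasi-isometric is, on a finite cover, leaf conjugate to an
automorphism. The center may have any dimension. On tori the converse holds, and
in every dimension at least eight there are examples where the finite cover is
necessary.

On any closed manifold with virtually nilpotent fundamental group,
quasi-isometry of the strong foliations implies Global Product Structure. It
does not imply that the center holonomy is finite.
\end{abstract}

\section{Introduction}

By the theorem of Franks and Manning, an Anosov diffeomorphism of a nilmanifold
is conjugate to an algebraic one. This paper proves an analogue for partially
hyperbolic systems with quasi-isometric strong foliations.

A $C^1$ diffeomorphism $f$ of a closed connected Riemannian manifold $M$ is
called \emph{partially hyperbolic} here if it preserves a splitting
$TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles and, for some constants
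$K\ge1$ and $0<\lambda<\hat\gamma<1<\gamma<\mu$,
\[
 \|Tf^nv^s\|\le K\lambda^n,\qquad
 K\inv\hat\gamma^n\le\|Tf^nv^c\|\le K\gamma^n,\qquad
 K\inv\mu^n\le\|Tf^nv^u\|
\]
for all $n\ge0$ and all unit vectors in the respective bundles. This is the
\emph{absolute} form of the definition. A foliation $W$ is
\emph{quasi-isometric} if its lift to the universal cover $\tM$ satisfies
$d_W(x,y)\le Q\,d(x,y)+Q$ for a constant $Q$ and all $x,y$ on a common leaf. For
the foliations considered here, the additive term can be dropped at the cost of
increasing $Q$. When the strong foliations $W^s$ and $W^u$ are quasi-isometric,
a theorem of M.~Brin \cite{Brin} says that $E^c\oplus E^s$, $E^c\oplus E^u$, and
$E^c$ integrate uniquely to foliations $W^{cs}$, $W^{cu}$, and $W^c$.

An \emph{algebraic model} consists of a simply connected nilpotent Lie group
$N$, a lattice $\Gamma$, a closed connected subgroup $C$, and an automorphism
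$A$ of $N$ which preserves $\Gamma$ and $C$ and has no eigenvalue of modulus one
on the quotient of Lie algebras $\fn/\fc$, regarded as a vector space. The
cosets $gC$ define an $A$-invariant foliation of $\Gamma\backslash N$. A
\emph{leaf conjugacy} from $f$ to the model is a homeomorphism
$h:M\to\Gamma\backslash N$ which carries an invariant foliation tangent to $E^c$
to the coset foliation, and satisfies $h(f(L))=A(h(L))$ for each of its leaves
$L$.

A.~Hammerlindl proved that a partially hyperbolic diffeomorphism of $\T^d$ with
quasi-isometric strong foliations and \emph{one-dimensional} center is leaf
conjugate to its linear part \cite{ham-torus}, and obtained a corresponding
classification on 3-dimensional nilmanifolds \cite{ham-nil}. In \cite{ham-qi} he
proposed carrying this program to other manifolds and to higher dimensions.
S.~Sandfeldt \cite{Sandfeldt} has since described these systems on products of
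Heisenberg nilmanifolds and tori, again with one-dimensional center. For centers
of higher dimension, T.~Fisher, R.~Potrie, and M.~Sambarino \cite{FPS} obtained
a leaf conjugacy when $f$ is joined to a linear Anosov map by a path of
partially hyperbolic diffeomorphisms. Our main result needs neither a
restriction on the center nor such a path.

\begin{thm}\label{main}
Let $M$ be a closed aspherical manifold with virtually nilpotent fundamental
group, and let $f:M\to M$ be partially hyperbolic with $W^s$ and $W^u$
quasi-isometric. Then a lift of $f$ to a finite cover of $M$ is leaf conjugate
to an algebraic model.

If $\pi_1(M)$ is nilpotent and every center leaf in $M$ is simply connected,
then $f$ itself is leaf conjugate to an algebraic model.
\end{thm}

The automorphism in the model is the one induced by $f$ on the fundamental
group. On a torus, the hypothesis is also necessary.

\begin{thm}\label{torus}
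For a partially hyperbolic diffeomorphism $f$ of $\T^d$, the following are
equivalent.
\begin{enumerate}
\item $W^s$ and $W^u$ are quasi-isometric.
\item A lift of $f$ to a finite cover is leaf conjugate to a partially
hyperbolic linear automorphism, with its center foliation.
\end{enumerate}
In that case the linear part $A$ of $f$ is partially hyperbolic with bundles of
the same dimensions. If its center space contains no non-zero integer vector,
for instance if $A$ is irreducible over $\mathbb Q$, then $f$ is leaf conjugate
to $A$.
\end{thm}

No cover appears in the theorem of \cite{ham-torus}. The direct extension of
that theorem to all center dimensions is false.

\begin{thm}\label{exotic}
For every $d\ge8$ there is a smooth partially hyperbolic diffeomorphism of the
standard torus $\T^d$ for which $W^s$, $W^c$, and $W^u$ are quasi-isometric, but
no homeomorphism takes $W^c$ to a linear foliation.
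\end{thm}

The proof of Theorem \ref{main} has two parts. The first identifies the space of
center leaves, and does not use asphericity. Following \cite{ham-qi}, say that
$f$ has \emph{Global Product Structure} if on $\tM$ each unstable leaf meets
each center-stable leaf in exactly one point, each stable leaf meets each
center-unstable leaf in exactly one point, and the same is true of $W^c$ and
$W^s$ inside a leaf of $W^{cs}$ and of $W^c$ and $W^u$ inside a leaf of
$W^{cu}$.

\begin{thm}\label{gps}
Let $f:M\to M$ be partially hyperbolic with $W^s$ and $W^u$ quasi-isometric, and
suppose that $\pi_1(M)$ is virtually nilpotent. Then $f$ has Global Product
Structure. Moreover, there are an algebraic model $(N,\Gamma,C,A)$, with
$\Gamma$ of finite index in $\pi_1(M)$, and a $\Gamma$-equivariant trivial fiber
bundle
\[
 \Pi:\tM\to N/C
\]
whose fibers are the center leaves and which semiconjugates a lift of $f$ to
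$A$.
\end{thm}

Global Product Structure is proved in \cite{ham-qi} under the additional
assumption that $W^c$ is quasi-isometric, and Question 1.2 of that paper asks
whether this assumption can be removed. Theorem \ref{gps} removes it for
virtually nilpotent groups. We do not settle the question for other fundamental
groups. The map $\Pi$ is a version of the semiconjugacy of J.~Franks
\cite{Franks}. The idea of showing that such a map is injective and proper along
strong leaves is taken from \cite{ham-torus,FPS,Sandfeldt}.

The second part turns $\Pi$ into a homeomorphism. For a one-dimensional center
this can be done by averaging along leaves, because an average of increasing
functions is increasing. In higher dimensions, averages of homeomorphisms need
not be injective. We use controlled topology instead. The metric on $N$ is
shrunk along $C$ and stretched across it, until the bounded errors along center
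leaves become small while the local geometry becomes almost Euclidean. Local
homeomorphisms then come from the approximation theorem of Chapman and Ferry,
and are joined by the deformation theorem of Edwards and Kirby. Gaining control
by passing to covers is an idea of Farrell and Hsiang \cite{FH}, and long thin
boxes adapted to a foliation were used by Farrell and Jones \cite{FJ}. The
gluing follows the pattern of Siebenmann's arguments in \cite{Sieb-def}.

Questions 1.5 and 1.8 of \cite{ham-qi} ask whether quasi-isometry of the strong
foliations forces the center leaves on some finite cover to be mutually
homeomorphic, and to be without holonomy. Both answers are negative. The reason
is that $C$ need not be normal in $N$.

\begin{thm}\label{holonomy}
There is a partially hyperbolic automorphism of a 9-dimensional nilmanifold,
with $W^s$, $W^c$, and $W^u$ quasi-isometric, such that on every finite cover
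the center foliation has both circles and lines as leaves, and has a leaf with
infinite holonomy group.
\end{thm}

Section \ref{apps} gives two consequences of these results. Theorem \ref{gps} is
proved in Section \ref{product}, Theorems \ref{main} and \ref{torus} in Section
\ref{straight}, and Theorems \ref{exotic} and \ref{holonomy} in Section
\ref{examples}.

\section{Applications}\label{apps}

An Anosov diffeomorphism with quasi-isometric foliations is algebraic, whatever
the manifold \cite{ham-poly}. The following partially hyperbolic version also
makes no assumption on $M$.

\begin{cor}
Let $f$ be a partially hyperbolic diffeomorphism of a closed manifold, with
$W^s$, $W^c$, and $W^u$ quasi-isometric. Suppose that the center leaves in $\tM$
have uniformly polynomial volume growth, and that one of them is contractible.
Then a lift of $f$ to a finite cover is leaf conjugate to an algebraic model.
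\end{cor}

\begin{proof}
By \cite[Corollary 3.6]{ham-poly}, quasi-isometry of the three foliations and
polynomial growth of the center imply polynomial volume growth of $\tM$. So
$\pi_1(M)$ is virtually nilpotent, by Gromov's theorem \cite{Gromov}. Theorem
\ref{gps} writes $\tM$ as the product of a contractible center leaf with $N/C$,
which is homeomorphic to a Euclidean space. Hence $M$ is aspherical and Theorem
\ref{main} applies.
\end{proof}

On a torus, the homotopy class and the dimensions of the bundles determine the
system up to leaf conjugacy on a finite cover.

\begin{cor}
Let $f_1$ and $f_2$ be homotopic partially hyperbolic diffeomorphisms of $\T^d$
with quasi-isometric strong foliations, whose corresponding bundles have equal
dimensions. Then they have leaf conjugate lifts to a common finite cover.
\end{cor}

\begin{proof}
Their common linear part $A$ has only one partially hyperbolic splitting with
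the given dimensions. The proofs of Theorems \ref{main} and \ref{torus} give a
leaf conjugacy from a lift of $f_i$ to $A$ on $\R^d/m\Z^d$ as soon as $m\Z^d$
avoids a certain finite set of non-zero vectors. A large $m$ works for both
maps.
\end{proof}

The linear parts of the examples in Theorem \ref{exotic} have $1$ as an
eigenvalue. This leaves the following open.

\begin{question}
Can the finite cover in Theorem \ref{torus} be omitted when no eigenvalue of the
linear part is a root of unity?
\end{question}

\section{Product structure}\label{product}

In this section $f$ is as in Theorem \ref{gps}. A finitely generated virtually
nilpotent group has a torsion-free nilpotent characteristic subgroup of finite
index, and $f$ lifts to the corresponding cover. We may therefore assume that
$\Gamma=\pi_1(M)$ is torsion-free and nilpotent. By Mal'cev's theory, $\Gamma$
is a lattice in a simply connected nilpotent Lie group $N$, and automorphisms of
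$\Gamma$ extend to $N$. Fix a lift of $f$ to $\tM$, still written $f$, and let
$A$ be the automorphism of $N$ with
\[
 f(\alpha x)=A(\alpha)f(x)\qquad(\alpha\in\Gamma).
\]
All leaves in this section are leaves in $\tM$.

Let $N=N_1\supset N_2\supset\cdots\supset N_{\ell+1}=1$ be the lower central
series, with Lie algebras $\fn_j$. Give $N$ a left-invariant Riemannian metric
and put $|g|=d(1,g)$. If $v=\sum v_j$, with $v_j$ in a fixed complement of
$\fn_{j+1}$ in $\fn_j$, then by \cite{Guivarch}
\begin{equation}\label{ballbox}
 1+|\exp v|\asymp 1+\max_j\|v_j\|^{1/j},
\end{equation}
meaning that the ratio of the two sides is bounded away from zero and infinity.

Write $\fn=\fn^-\oplus\fn^0\oplus\fn^+$ according to whether the eigenvalues of
$A$ have modulus less than, equal to, or greater than one. These are
subalgebras, with groups $N^-,N^0,N^+$. The splitting is compatible with the
lower central series, so multiplication $N^+\times N^0\times N^-\to N$ is a
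diffeomorphism, in any order of the factors.

\begin{lemma}\label{normal}
There are a continuous $\Gamma$-equivariant map $q:\tM\to N$ and a continuous
$\Gamma$-invariant map $e:\tM\to N^0$ such that $q(fx)=A(q(x))\,e(x)$.
\end{lemma}

\begin{proof}
Equivariant maps $q$ exist because $N$ is contractible. For any of them,
$e(x)=A(q(x))\inv q(fx)$ descends to a map $M\to N$. Replacing $q$ by $qv$,
where $v:M\to N$ is continuous, replaces $e$ by $A(v)\inv e\,(v\circ f)$.

Suppose $e$ takes values in $N^0N_j$, as it does for $j=1$. The subgroup
$N^0N_{j+1}$ is normal in $N^0N_j$. The quotient is the vector space
$V=\fn_j/(\fn_{j+1}+\fn_j\cap\fn^0)$, on which $A$ is hyperbolic. Let $w:M\to V$
be the image of $e$, with expanding and contracting components $w^+$ and $w^-$.
The uniformly convergent series
\[
 u=\sum_{i\ge0}A^{-i-1}w^+\circ f^i-\sum_{i\ge0}A^iw^-\circ f^{-i-1}
\]
solves $Au-u\circ f=w$. Lift $u$ to a continuous map $v:M\to N_j$. The new $e$
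then takes values in $N^0N_{j+1}$. After $\ell$ steps it takes values in $N^0$.
\end{proof}

For $n\in\Z$ we now have $q(f^nx)=A^n(q(x))\,e_n(x)$, where $e_n(x)\in N^0$ is a
product of $|n|$ terms of the form $A^i(e(y))^{\pm1}$ with $|i|\le|n|$. Powers
of $A$ grow at most polynomially on $\fn^0$. Hence $|e_n(x)|$ is bounded by a
polynomial in $|n|$, uniformly in $x$. By \eqref{ballbox} and nilpotency, so are
the norms of $\operatorname{Ad}e_n(x)^{\pm1}$. The function
$\Delta(x,y)=q(x)\inv q(y)$ is invariant under the diagonal action of $\Gamma$,
and
\begin{equation}\label{delta}
 \Delta(f^nx,f^ny)=e_n(x)\inv\,A^n(\Delta(x,y))\,e_n(y).
\end{equation}

The generalized eigenspaces of $A$ with moduli at most $\gamma$ need not span a
subalgebra. We therefore define the weak subgroups by growth of distance:
\[
 H^{cs}=\{g:|A^ng|=O(\gamma^n)\},\qquad
 H^{cu}=\{g:|A^{-n}g|=O(\hat\gamma^{-n})\},
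\]
as $n\to+\infty$. These are $A$-invariant subgroups, by the triangle inequality.
By \eqref{ballbox}, if either contains $\exp v$ then it contains $\exp tv$ for
all real $t$. They are thus path connected, hence connected Lie subgroups, and
connected Lie subgroups of $N$ are closed. Since $\hat\gamma<1<\gamma$,
\[
 N^0N^-\subset H^{cs},\qquad N^0N^+\subset H^{cu}.
\]
Put $\Pi^{cs}(x)=q(x)H^{cs}$ and $\Pi^{cu}(x)=q(x)H^{cu}$. Both maps are
equivariant, and both semiconjugate $f$ to $A$. We state the next three results
for $\Pi^{cs}$. The versions for $\Pi^{cu}$ follow by reversing time.

\begin{lemma}\label{inj}
The map $\Pi^{cs}$ is constant on each center-stable leaf and injective on each
unstable leaf.
\end{lemma}

\begin{proof}
As $\Gamma$ acts properly and cocompactly by isometries on both spaces, $q$ is a
quasi-isometry. By \eqref{delta} and the polynomial bound on $|e_n|$,
\[
 \Pi^{cs}(x)=\Pi^{cs}(y)\quad\Longleftrightarrow\quad
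 d(f^nx,f^ny)=O(\gamma^n).
\]
The condition on the right holds if $y\in W^{cs}(x)$. If $y\ne x$ lies on
$W^u(x)$, then quasi-isometry bounds $d(f^nx,f^ny)$ below by a positive multiple
of $\mu^n$, and the condition fails.
\end{proof}

Let $o\in N/H^{cs}$ denote the identity coset.

\begin{lemma}\label{proper}
For each compact $B\subset N/H^{cs}$ there is $R$ such that $d_u(x,y)\le R$
whenever $y\in W^u(x)$ and $\Delta(x,y)o\in B$.
\end{lemma}

\begin{proof}
Let $\Lambda>1$ bound $\|Tf\|$. Consider the pairs of points on a common
unstable leaf with $1\le d_u\le\Lambda$. Their closure is compact modulo
$\Gamma$, and consists of pairs of distinct points on a common unstable leaf. By
Lemma \ref{inj}, there is a neighbourhood $V$ of $o$ such that
$\Delta(x,y)o\notin V$ for all such pairs.

Since $N=N^+N^0N^-$, there is a compact $B^+\subset N^+$ with $B\subset B^+o$.
Suppose $y\in W^u(x)$ and $\Delta(x,y)o=bo$ with $b\in B^+$. As $N^0$ fixes $o$,
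equation \eqref{delta} gives
\[
 \Delta(f^{-n}x,f^{-n}y)\,o=e_{-n}(x)\inv A^{-n}(b)\,e_{-n}(x)\,o.
\]
The logarithm of $A^{-n}(b)$ is exponentially small, and the conjugation
enlarges it at most polynomially. So this point lies in $V$ for all $n\ge n_0$,
where $n_0$ depends only on $B$.

If $d_u(x,y)>\Lambda^{n_0+1}$, take the first $n\ge0$ for which
$d_u(f^{-n}x,f^{-n}y)\le\Lambda$. Then $n>n_0$ and this distance exceeds one,
contrary to the choice of $V$.
\end{proof}

\begin{prop}\label{onto}
Each unstable leaf meets each center-stable leaf exactly once, and is mapped by
$\Pi^{cs}$ homeomorphically onto $N/H^{cs}$.
\end{prop}

\begin{proof}
Fix a center-stable leaf $L$ and let $\xi=\Pi^{cs}(L)$. The set of $x$ for which
$W^u(x)$ meets $L$ is non-empty, and is open by transversality. To see that it
is closed, let $x_i\to x$ and $y_i\in W^u(x_i)\cap L$. The points
$\Delta(x_i,y_i)o=q(x_i)\inv\xi$ stay in a compact set, so $d_u(x_i,y_i)$ is
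bounded. Along a subsequence, $y_i$ converges to some $y\in W^u(x)$. For large
$i$ the center-stable plaque through $y_i$, which lies in $L$, meets $W^u(y)$.
Since $\tM$ is connected, every unstable leaf meets $L$. It does so only once,
by Lemma \ref{inj}.

It follows that $\Pi^{cs}(W^u(x))=\Pi^{cs}(\tM)$ for every $x$. This set is
$\Gamma$-invariant. It is also closed, because Lemmas \ref{inj} and \ref{proper}
make $\Pi^{cs}$ a proper injection on $W^u(x)$. It remains to show that $\Gamma$
acts minimally on $N/H^{cs}$, or equivalently that $H^{cs}$ acts minimally on
$\Gamma\backslash N$.

Consider the homomorphisms $N\to\R$ which are integral on $\Gamma$ and vanish on
$H^{cs}$. They form a free abelian group of finite rank, on which $A$ acts as an
automorphism, so with determinant $\pm1$. All eigenvalues of this action have
modulus greater than one, since $N^0N^-\subset H^{cs}$. The group is therefore
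trivial. Avoiding countably many hyperplanes in the Lie algebra of $H^{cs}$, we
find a one-parameter subgroup of $H^{cs}$ which is dense in the torus
$\Gamma[N,N]\backslash N$. A flow on a nilmanifold is minimal if the induced
flow on this torus is minimal \cite{AGH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gps}.]
Let $C=H^{cs}\cap H^{cu}$. This is the exponential of a subalgebra, so it is
closed and connected. It contains $N^0$, so $(N,\Gamma,C,A)$ is an algebraic
model. Since $H^{cs}H^{cu}=N$, the natural map
\[
 N/C\to N/H^{cs}\times N/H^{cu}
\]
is a diffeomorphism. It identifies $\Pi(x):=q(x)C$ with
$(\Pi^{cs}(x),\Pi^{cu}(x))$. The map $\Pi$ is equivariant and
$\Pi\circ f=A\circ\Pi$.

Let $\sigma^u(x,\xi)$ be the point of $W^u(x)$ at which $\Pi^{cs}=\xi$. Lemma
\ref{proper} and uniqueness show that $\sigma^u$ is continuous. Define
$\sigma^s(x,\zeta)$ in the same way from $W^s$ and $\Pi^{cu}$. Moving along
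$W^u$ does not change $\Pi^{cu}$, and moving along $W^s$ does not change
$\Pi^{cs}$. So for a fiber $L=\Pi\inv(\xi_0,\zeta_0)$, the map
\[
 L\times N/C\to\tM,\qquad
 (z,\xi,\zeta)\mapsto\sigma^u(\sigma^s(z,\zeta),\xi)
\]
is a homeomorphism, with inverse
$x\mapsto\bigl(\sigma^s(\sigma^u(x,\xi_0),\zeta_0),\Pi(x)\bigr)$. Thus $\Pi$ is
a trivial bundle, and $L$ is connected.

The fiber $L$ is a union of center leaves. If $x,y\in L$ are close, there are
points $x'$ in the local center leaf of $x$ and $x''\in W^s(x')\cap W^u(y)$.
Then $\Pi^{cs}(x'')=\Pi^{cs}(y)$ gives $x''=y$, and $\Pi^{cu}(x')=\Pi^{cu}(y)$
gives $x'=y$. So near each of its points $L$ is a single center plaque. Being
connected, it is one center leaf, and it is embedded.

The first two conditions of Global Product Structure are Proposition \ref{onto}
and its time reversal. If $x\in W^{cs}(y)$, then $\sigma^s(y,\Pi^{cu}(x))$ is
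the only point of $W^s(y)$ in the fiber $W^c(x)$. The last condition is
symmetric.
\end{proof}

Our definition of an algebraic model asks for hyperbolicity across $C$, but not
for domination. Domination holds in the following case, which includes every
torus.

\begin{prop}\label{dominated}
If $\gamma^\ell<\mu$ and $\hat\gamma^\ell>\lambda$, where $\ell$ is the
nilpotency class of $N$, then $A$ has a spectral splitting with center $\fc$
which satisfies the inequalities of partial hyperbolicity. Its stable and
unstable spaces have the dimensions of $E^s$ and $E^u$.
\end{prop}

\begin{proof}
Let $\fh$ be the Lie algebra of $H^{cs}$. If $v\in\fh$, then
$\|A^nv\|=O(\gamma^{\ell n})$ by \eqref{ballbox}. If $v\notin\fh$, then by
Proposition \ref{onto} we have $\exp v\in\Delta(x,y)H^{cs}$ for distinct points
$x,y$ on an unstable leaf. For large $n$, $\|A^nv\|\ge|A^n\exp v|$ is then at
least a positive multiple of $\mu^n$. Hence no eigenvalue has modulus in
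$(\gamma^\ell,\mu)$, and $\fh$ is the sum of the generalized eigenspaces below
this gap. Its codimension is $\dim E^u$ by Proposition \ref{onto}. The same
argument applies to $H^{cu}$.
\end{proof}

\section{Straightening}\label{straight}

The main result of this section involves no dynamics.

\begin{thm}\label{rigid}
Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $N$, and let
$C\subset N$ be a closed connected subgroup of dimension $c\ge1$. Let $M$ be a
closed smooth aspherical manifold with fundamental group $\Gamma$. Suppose
$q:\tM\to N$ is continuous and equivariant, and that $\Pi(x)=q(x)C$ is a fiber
bundle over $N/C$ whose fibers are manifolds.

Then there is a finite set $F\subset\Gamma\setminus\{1\}$, each element of which
is conjugate in $N$ to an element of $C$, with the following property. For every
normal subgroup $\Gamma'\subset\Gamma$ of finite index which is disjoint from
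$F$, there is a $\Gamma'$-equivariant homeomorphism $h:\tM\to N$ with
$h(x)C=\Pi(x)$.
\end{thm}

We use three results from the topology of manifolds.

\begin{thm}\label{euclid}
A $c$-manifold without boundary which is properly homotopy equivalent to $\R^c$
is homeomorphic to $\R^c$.
\end{thm}

This is classical for $c\le2$. See \cite{CHEdwards}, with the Poincar\'e
conjecture \cite{MT}, for $c=3$, \cite{Freedman} for $c=4$, and \cite{Sieb-euc}
for $c\ge5$.

\begin{defn}
A map $p:Z\to S^c$ to the round sphere is a \emph{$\delta$-equivalence} if there
are a map $r:S^c\to Z$ and homotopies $\id\simeq pr$ and $\id\simeq rp$ such
that the tracks of the first, and the images under $p$ of the tracks of the
second, have diameter less than $\delta$.
\end{defn}

\begin{thm}[$\alpha$-approximation]\label{alpha}
Given $c$ and $\eps>0$, there is $\delta>0$ such that every $\delta$-equivalence
from a closed $c$-manifold to $S^c$ is $\eps$-close to a homeomorphism.
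\end{thm}

This is due to Chapman and Ferry \cite{CF} for $c\ge5$, to Ferry and Weinberger
\cite{FW} and independently Au for $c=4$, and to Jakobsche \cite{Jak2,Jak3} for
$c=2,3$, again using the Poincar\'e conjecture. The case $c=1$ is elementary.

\begin{thm}[Edwards--Kirby {\cite[Theorem 5.1]{EK}}]\label{EK}
Let $U\subset\R^c$ be an open ball and $K\subset U$ a compact set. Let
$D_1,\dots,D_k\subset\R^c$ be closed sets with neighbourhoods $V_1,\dots,V_k$.
There are a neighbourhood $\mathcal P$ of the inclusion $\iota$, in the space of
embeddings $U\to\R^c$ with the compact-open topology, and a continuous family of
homeomorphisms $\Theta(u,t)$ of $\R^c$, supported in $U$ and defined for
$(u,t)\in\mathcal P\times[0,1]$, such that
\begin{enumerate}
\item $\Theta(u,0)=\id$ and $\Theta(\iota,t)=\id$,
\item $\Theta(u,1)=u$ on $K$, and
\item if $u=\iota$ on $U\cap V_i$, then $\Theta(u,t)=\id$ on $D_i$ for all $t$.
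\end{enumerate}
\end{thm}

\begin{remark}
In \cite{EK} the conclusion is a deformation $\phi(u,t)$ of $u$, stationary
outside a compact subset of $U$, to an embedding which is the inclusion on $K$.
Our $\Theta(u,t)$ is $u\circ\phi(u,t)\inv$, extended by the identity, with
$\mathcal P$ small enough that its support lies in $U$. By continuity and item
1, $\Theta(u,t)$ is uniformly close to the identity when $u$ is close to
$\iota$.
\end{remark}

Call a map from a subset of $\R^a\times\R^c$ to $\R^a\times\R^c$ \emph{fibered}
if it is continuous and injective and has the form $w(y,z)=(y,w_y(z))$. The
point of the next lemma is that $\delta$ does not depend on the set $K$.

\begin{lemma}\label{extend}
Given $c$ and $\rho,\eps>0$, there is $\delta>0$ with the following property.
Let $K$ be a compact subset of the closed ball of radius $8$ in
$\R^a\times\R^c$. Let $w$ be a fibered map, defined on the open
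$\rho$-neighbourhood of $K$, which moves points by at most $\delta$. Then there
is a fibered map $\Phi$, defined on all of $\R^a\times\R^c$, which moves points
by at most $\eps$ and equals $w$ on $K$.
\end{lemma}

\begin{proof}
Put $\sigma=\rho/10$. Cover the closed ball of radius $8$ in $\R^c$ by balls
$B(z_j,\sigma)$, $1\le j\le k$, and fix radii
$2\sigma=s_0>s_1>\dots>s_k>\sigma$. Let $\Theta_j$ be given by Theorem \ref{EK}
for the ball $U_j=B(z_j,4\sigma)$, the compact set $\bar B(z_j,2\sigma)$, and
the pairs
\[
 D_i=\bar B(z_i,s_j)\subset V_i=B(z_i,s_{j-1})\qquad(i<j).
\]
These choices depend only on $c$ and $\rho$.

Let $T_j$ be the set of $y$ for which $\{y\}\times\bar B(z_j,\sigma)$ meets $K$.
If $\dist(y,T_j)<2\sigma$, then $w_y$ is defined on $U_j$. We construct fibered
maps $\Phi^j$, starting from $\Phi^0=\id$, such that each $\Phi^j_y$ is a
homeomorphism of $\R^c$ and
\begin{equation}\label{agree}
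 \Phi^j_y=w_y\ \text{ on }\bar B(z_i,s_j)
 \qquad\text{whenever }i\le j\text{ and }y\in T_i.
\end{equation}
Where $\dist(y,T_j)<2\sigma$, set
\[
 u_y=(\Phi^{j-1}_y)\inv\circ w_y|_{U_j},\qquad
 t(y)=\max\{0,\,1-\dist(y,T_j)/\sigma\},
\]
and $\Phi^j_y=\Phi^{j-1}_y\circ\Theta_j(u_y,t(y))$. Where
$\dist(y,T_j)>\sigma$, set $\Phi^j_y=\Phi^{j-1}_y$. The two definitions agree on
the overlap, so $\Phi^j$ is continuous. Item 2 of Theorem \ref{EK} gives
\eqref{agree} for $i=j$. For $i<j$ and $y\in T_i$, the map $u_y$, when defined,
is the inclusion on $U_j\cap V_i$, and item 3 gives \eqref{agree}.

This step is possible, and produces a map as close to the identity as we like,
provided $w$ and $\Phi^{j-1}$ are close enough to the identity. The required
bounds depend only on $\Theta_j$. Choosing them backwards from $j=k$ determines
$\delta$. By \eqref{agree}, $\Phi=\Phi^k$ equals $w$ on $K$.
\end{proof}

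Now assume the hypotheses of Theorem \ref{rigid}. The map $q$ is proper, being
equivariant for proper cocompact actions. The closed manifolds $M$ and
$\Gamma\backslash N$ are homotopy equivalent, so they have the same dimension.
Since $\tM$ and $N/C$ are contractible, the fibers of $\Pi$ are contractible
$c$-manifolds.

\begin{lemma}\label{bounded}
There is a compact set $D\subset C$ with the following property. For each coset
$gC$, with $L=q\inv(gC)$, there are a map $r:gC\to L$, a homotopy $a_t$ in $L$
from $\id$ to $rq$, and a homotopy $b_t$ in $gC$ from $\id$ to $qr$, such that
\[
 q(a_t(x))\in q(x)D\qquad\text{and}\qquad b_t(p)\in pD
\]
for all $x\in L$, $p\in gC$, and $t\in[0,1]$.
\end{lemma}

\begin{proof}
The quotient of $\{(p,x)\in N\times\tM:pC=\Pi(x)\}$ by $\Gamma$ is a bundle over
$\Gamma\backslash N$ with contractible fibers. A section gives an equivariant
map $r:N\to\tM$ with $\Pi(r(p))=pC$. The maps $x\mapsto(x,x)$ and
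$x\mapsto(x,rq(x))$ give two sections of the analogous bundle
$\Gamma\backslash\{(x,x'):\Pi(x)=\Pi(x')\}\to M$. They are homotopic through
sections, which gives an equivariant $a_t$. Let
$b_t(p)=p\exp\bigl(t\log(p\inv qr(p))\bigr)$. The functions
$q(x)\inv q(a_t(x))$ and $p\inv b_t(p)$ are continuous, $\Gamma$-invariant, and
$C$-valued, so they have compact images.
\end{proof}

We next choose a new metric on $N$. For each $j$, choose a complement $\fc_j$ of
$\fc\cap\fn_{j+1}$ in $\fc\cap\fn_j$, and then a subspace $\ft_j$ with
$\fn_j=\ft_j\oplus\fc_j\oplus\fn_{j+1}$. Thus $\fc=\bigoplus\fc_j$, and
$\ft=\bigoplus\ft_j$ is a complement of $\fc$. Fix bases of the spaces $\fc_j$
and $\ft_j$. For parameters $R\ge1$ and $0<\eta\le1$, declare the vectors
\[
 R^{3^j}v\quad(v\text{ in the basis of }\fc_j),\qquad
 \eta R^{3^j}v\quad(v\text{ in the basis of }\ft_j)
\]
to be orthonormal, and use them to identify $\ft\oplus\fc$ with
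$\R^a\times\R^c$. Until the end of the proof of Theorem \ref{rigid}, $d$ is the
resulting left-invariant distance on $N$, and $B(g,s)$ is a ball for $d$. The
intrinsic distance $d_C\ge d$ along the cosets of $C$ does not depend on $\eta$.

The structure constants in this basis are $O(1/R)$, \emph{uniformly in $\eta$}.
Indeed, a bracket of basis vectors from layers $i$ and $j$ has components only
in layers $k>\max\{i,j\}$, and these acquire the factor
$R^{3^i+3^j-3^k}\le1/R$. A factor $\eta\inv$ arises only for a component in
$\ft$. As $\fc$ is a subalgebra, one of the two vectors must then lie in $\ft$,
and it contributes a factor $\eta$.

For $g\in N$ define
\[
 \Psi_g:\R^a\times\R^c\to N,\qquad\Psi_g(y,z)=g\exp y\exp z.
\]
This is a diffeomorphism, since $(y,z)\mapsto\log(\exp y\exp z)$ is
unitriangular with respect to the layers. It takes the slices $\{y\}\times\R^c$
to the cosets of $C$. By the Baker--Campbell--Hausdorff formula, the pull-back
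of the metric by $\Psi_g$ tends to the Euclidean metric on compact sets as
$R\to\infty$, uniformly in $g$ and $\eta$. We always take $R$ so large that
$\Psi_g$ is $2$-bi-Lipschitz on the Euclidean ball of radius $100$, and the
image of this ball contains $B(g,40)$.

Let $P=\exp\{z\in\fc:\|z\|\le30\}$, a compact set depending only on $R$. For
fixed $R$, the set $\exp\{y\in\ft:\|y\|\le20\}$ shrinks to the identity as
$\eta\to0$. Therefore
\begin{equation}\label{thin}
 \text{each neighbourhood of $P$ in $N$ contains $\bar B(1,10)$ for all small
 $\eta$.}
\end{equation}

\begin{lemma}\label{local}
Let $\eps>0$. If $R$ is large enough, and $\eta$ is then small enough, for every
$g\in N$ there are an open set $O\supset B(g,10)$ and an open embedding
$\kappa:O\to\tM$ such that
\[
 \Pi(\kappa(p))=pC,\qquad d(q\kappa(p),p)<\eps,\qquad
 \kappa(O)\supset q\inv(B(g,10)).
\]
\end{lemma}

\begin{proof}
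First consider the single fiber $L=q\inv(gC)$, and identify $gC$ with $\R^c$ by
$z\mapsto g\exp z$. By Lemma \ref{bounded}, $q:L\to\R^c$ is a proper homotopy
equivalence. By Theorem \ref{euclid}, the one-point compactification $L^+$ is a
sphere. The maps and homotopies of Lemma \ref{bounded} extend to $L^+$ and to
$S^c=\R^c\cup\{\infty\}$.

As $R\to\infty$, in these coordinates the set $D$ shrinks to the origin and the
group law of $C$ tends to addition. So right translations by elements of $D$,
and their inverses, tend to the identity uniformly on compact subsets of $\R^c$.
They therefore do so uniformly on the round sphere. Thus $q:L^+\to S^c$ is a
$\delta$-equivalence, where $\delta\to0$ as $R\to\infty$, independently of $g$.

Theorem \ref{alpha} gives a homeomorphism $\kappa_0:S^c\to L^+$ with $q\kappa_0$
as close to the identity as we wish. We can therefore fix $R$ so that, for every
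$g$,
\begin{itemize}
\item $\kappa_0$ maps $\{\|z\|\le40\}$ into $L$, with
$d_C(q\kappa_0(z),z)<\eps/2$ on this set, and
\item $\kappa_0(\{\|z\|<40\})$ contains $q\inv(gP)$.
\end{itemize}

Trivialize the bundles $\tM\to N/C$ and $N\to N/C$ over an open neighbourhood
$Y$ of $gC$. In these trivializations, let $O=Y\times\{\|z\|<40\}$ and
$\kappa=\id\times\kappa_0$. If $Y$ is small, then $d_C(q\kappa(p),p)<\eps$ on
$O$. The open set $\kappa(O)$ contains $q\inv(gP)$. As $q$ is a closed map,
$\kappa(O)$ contains $q\inv(O')$ for some open set $O'$ with
$gP\subset O'\subset O$.

Nothing so far depends on $\eta$. By \eqref{thin}, $B(g',10)\subset O'$ for all
$g'$ in a neighbourhood of $g$ and all small $\eta$, and then $\kappa$ serves
for $g'$. Finitely many such neighbourhoods cover a compact set whose translates
under $\Gamma$ cover $N$. Take $\eta$ small enough for each of them, and
translate the maps $\kappa$ by $\Gamma$.
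\end{proof}

\begin{defn}
An \emph{$\eps$-straightening} over an open set $W\subset N$ is a continuous
injective map $h:q\inv(W)\to N$ with $h(x)C=\Pi(x)$ and $d(h(x),q(x))\le\eps$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{rigid}.]
\textbf{Constants.} Choose an integer $m$ larger than the cardinality of any
$\frac12$-separated subset of the closed Euclidean ball of radius $20$ in
$\R^a\times\R^c$. Put $\tau=1/(4m)$ and $\eps_m=\tau/4$. Going backwards, choose
$\eps_{j-1}\le\eps_j/2$ so that Lemma \ref{extend} holds with
\[
 \rho=\tau/2,\qquad\eps=\eps_j/4,\qquad\delta=4\eps_{j-1}.
\]
These numbers depend only on the dimensions. Now fix $R$ as in Lemma \ref{local}
for $\eps=\eps_0$.

Let $Z\subset N$ be a compact set with $\Gamma Z=N$. Define $F$ to be the set of
non-trivial elements of $\Gamma$ in the compact set $\bigcup_{g\in Z}gPg\inv$.
It is finite, and its elements are conjugate into $C$. Fix $\eta$ small enough
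for Lemma \ref{local}. By \eqref{thin} and discreteness of $\Gamma$, we may also
require that
\[
 g\in Z,\quad\alpha\in\Gamma,\quad d(g,\alpha g)\le10
 \qquad\Longrightarrow\qquad\alpha\in F\cup\{1\}.
\]
Let $\Gamma'$ be as in the statement. Since it is normal, each of its
non-trivial elements moves every point of $N$ by more than $10$.

\medskip\noindent
\textbf{The cover.} Lift a maximal $1$-separated subset of $\Gamma'\backslash N$
to a set $G\subset N$. Then $G$ is $1$-separated, and every point of $N$ is
within distance one of $G$. The charts $\Psi_g$ show that fewer than $m$ points
of $G$ lie within distance $10$ of a given point. Colouring the $\Gamma'$-orbits
one at a time, we split $G$ into $\Gamma'$-invariant sets $G_1,\dots,G_m$ such
that distinct points of any one $G_j$ are more than $10$ apart. Put
\[
 r_j=3-j/m,\qquad W_j=\bigcup_{g\in G_1\cup\dots\cup G_j}B(g,r_j).
\]
Then $W_0$ is empty and $W_m=N$. We show by induction that there is a
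$\Gamma'$-equivariant $\eps_j$-straightening $h_j$ over $W_j$.

\medskip\noindent
\textbf{The inductive step.} Suppose $h_{j-1}$ is given. Let $W'$ be the union
of the balls $B(g,r_j)$ with $g\in G_1\cup\dots\cup G_{j-1}$. The open
$4\tau$-neighbourhood of $W'$ lies in $W_{j-1}$.

Take $g\in G_j$. Write $\Psi=\Psi_g$, and let $\kappa$ be given by Lemma
\ref{local}. The compact set
\[
 K=\Psi\inv\{p\in\bar B(g,4):\dist(p,W')\le\tau\}
\]
lies in the closed ball of radius $8$. The image under $\Psi$ of its
$\tau/2$-neighbourhood lies in $B(g,5)$ and within $2\tau$ of $W'$, so $q\kappa$
maps that image into $W_{j-1}$. Hence
\[
 w=\Psi\inv\circ h_{j-1}\circ\kappa\circ\Psi
\]
is a fibered map on the $\tau/2$-neighbourhood of $K$. It moves points by at
most $2(\eps_0+\eps_{j-1})\le4\eps_{j-1}$. Let $\Phi$ be the map given by Lemma
\ref{extend}, or the identity if $K$ is empty, and define
\[
 h^g=\Psi\circ\Phi\circ\Psi\inv\circ\kappa\inv
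 \qquad\text{on }q\inv(B(g,\tfrac72)).
\]
Since $\eps_0+\eps_j/2\le\eps_j$, this is an $\eps_j$-straightening. If
$q(x)\in W'\cap B(g,\frac72)$, then $\kappa\inv(x)$ is within $\eps_0$ of $q(x)$
and so belongs to $\Psi(K)$. As $\Phi=w$ on $K$,
\begin{equation}\label{match}
 h^g=h_{j-1}\qquad\text{on }q\inv(W'\cap B(g,\tfrac72)).
\end{equation}
Carry out this construction for one $g$ in each $\Gamma'$-orbit in $G_j$, and
put $h^{\alpha g}=\alpha h^g\alpha\inv$ for $\alpha\in\Gamma'$. The balls
$B(g,\frac72)$, $g\in G_j$, are disjoint. Define $h_j$ to be $h_{j-1}$ over
$W'$, and $h^g$ over $B(g,r_j)$ for each $g\in G_j$. By \eqref{match}, it is
well defined, continuous, and equivariant.

To check injectivity, suppose $h_j(x)=h_j(x')$. Then
$d(q(x),q(x'))\le2\eps_j<\tau$. If $q(x)$ and $q(x')$ both lie in $W'$, then
$x=x'$ because $h_{j-1}$ is injective. Otherwise one of them lies in $B(g,r_j)$
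for some $g\in G_j$, and both lie in $B(g,\frac72)$. By \eqref{match}, $h_j=h^g$
at both $x$ and $x'$, and again $x=x'$. This completes the induction.

\medskip
The map $h=h_m$ is a continuous injection from $\tM$ to $N$. It is open by
invariance of domain. It is proper, being at bounded distance from $q$. As $N$
is connected, $h$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
After passing to a finite cover, we are in the setting of Section \ref{product}.
The fundamental group of a closed aspherical manifold is torsion-free, so this
cover is not needed if $\pi_1(M)$ is nilpotent. By Theorem \ref{gps}, the map
$q$ of Lemma \ref{normal} satisfies the hypotheses of Theorem \ref{rigid}.

As $\Gamma$ is finitely generated and residually finite, it has a characteristic
subgroup $\Gamma'$ of finite index which is disjoint from $F$. The maps $f$ and
$A$ descend to $\Gamma'\backslash\tM$ and $\Gamma'\backslash N$. The
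homeomorphism $h$ takes center leaves onto cosets of $C$, and
\[
 h(fx)C=\Pi(fx)=A(\Pi(x))=A(h(x))C.
\]
It therefore descends to a leaf conjugacy.

An element of $F$ fixes a point of $N/C$, and so preserves a center leaf in
$\tM$. The image of that leaf in $M$ is not simply connected. Thus if all center
leaves in $M$ are simply connected, $F$ is empty and we may take
$\Gamma'=\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}.]
Assume (1). Here $N=\R^d$ and $\ell=1$, so by Proposition \ref{dominated} the
linear part $A$ is partially hyperbolic with center $C$. Theorem \ref{main}
gives (2). Since $F\subset C\cap\Z^d$, no cover is needed when $C\cap\Z^d=0$.
The span of $C\cap\Z^d$ is a proper rational invariant subspace, so it is zero
when $A$ is irreducible.

The converse adapts the argument of \cite[Proposition 7.1]{FPS}; see also
\cite{LS} for one-dimensional center. Assume (2), with linear automorphism $B$.
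Lift the leaf conjugacy to the universal cover and project along $E^c_B$. This
gives a uniformly continuous map $\Pi:\R^d\to E^s_B\oplus E^u_B$ whose fibers
are the center leaves. The continuous map $\Pi f-B\Pi$ takes values in the
projection of a lattice, so it is constant. Since $B$ is hyperbolic on
$E^s_B\oplus E^u_B$, we may add a constant to $\Pi$ so that $\Pi f=B\Pi$.

Two points on an unstable leaf converge under backward iteration, so $\Pi$ maps
each unstable leaf into a translate of $E^u_B$. The leaf conjugacy shows that
nearby points in one fiber of $\Pi$ lie in one local center plaque. Hence $\Pi$
is injective on unstable plaques of a uniform size and, by backward iteration,
on whole unstable leaves. The same holds for stable leaves. Invariance of domain
gives $\dim E^u\le\dim E^u_B$ and $\dim E^s\le\dim E^s_B$. The centers have
equal dimension, so both are equalities. Thus $\Pi$ embeds each unstable leaf as
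an open subset of a translate of $E^u_B$.

Fix a small $\eps>0$. By compactness there is $r>0$ such that
$\|\Pi(x)-\Pi(y)\|>r$ whenever $d_u(x,y)=\eps$. The image of the unstable
$\eps$-ball about $x$ therefore contains the closed $r$-ball about $\Pi(x)$ in
$\Pi(x)+E^u_B$. For $y\in W^u(x)$, follow the segment from $\Pi(x)$ to $\Pi(y)$
in steps of length at most $r$. By injectivity the corresponding chain in
$W^u(x)$ ends at $y$, so
\[
 d_u(x,y)\le\eps\bigl(1+\|\Pi(x)-\Pi(y)\|/r\bigr).
\]
As $\Pi$ is uniformly continuous, the right side is at most $Q\,d(x,y)+Q$ for
some constant $Q$. The argument for $W^s$ is the same.
\end{proof}

\section{Examples}\label{examples}

The first example is a skew product on a non-trivial torus bundle whose total
space is a torus. Exotic isotopy classes of diffeomorphisms of tori were used in
Anosov dynamics by Farrell and Gogolev \cite{FG}. We need the following fact
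\cite[Theorem 4.1 and the remarks after it]{Hatcher}: for $n\ge6$, the group
$\pi_0\operatorname{Diff}(\T^n)$ contains a subgroup $(\Z/2)^\infty$ whose
non-trivial elements are smoothly concordant to the identity, but are not
topologically isotopic to it.

To obtain domination, we must make the base map strongly hyperbolic while the
fiber maps keep bounded derivatives. The device for this is an explicit instance
of the homotopies of bounded width of Calder and Siegel \cite{CS}.

\begin{proof}[Proof of Theorem \ref{exotic}.]
Let $n=d-2$, and let $\theta$ represent a non-trivial element of the above
subgroup. The concordance shows that the mapping torus $T_\theta$ is
diffeomorphic to $\T^{n+1}$. Regard $T_\theta$ as a bundle over the circle
$\R P^1\subset\R P^2$, and pull it back to a M\"obius band around this circle.
On the boundary of the band the monodromy is $\theta^2$, which is smoothly
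isotopic to the identity. So the bundle extends to a smooth $\T^n$-bundle
$X\to\R P^2$. Fix a Riemannian metric on $X$ and a smooth connection on this
bundle. Define
\[
 p:\T^2\to\R P^2,\qquad p(x)=[\cos\pi x_1:\sin\pi x_1:0],
\]
and let $M=p^*X$. Then $M=T_\theta\times S^1$ is diffeomorphic to $\T^d$.

Let $J(s)\in SO(3)$ be the rotation by $4\pi s$ about the third axis, for
$s\in\R/\Z$. This loop is null-homotopic. Fix a smooth homotopy $J_t(s)$ with
$J_0=\id$ and $J_1=J$. For $w\in\R P^2$, let $P(s,w):X_w\to X_{J(s)w}$ be
parallel transport along $t\mapsto J_t(s)w$. The parameters $(s,w)$ range over a
compact space, so the derivatives of these maps and of their inverses are
bounded by some $\gamma>1$.

Let $B$ be a power of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ which is congruent
to the identity modulo $4$, and whose large eigenvalue $\mu$ exceeds $\gamma$.
The first coordinate of $Bx$ is $x_1+4\chi(x)$ for an integral linear form
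$\chi$, so $p(Bx)=J(\chi(x))\,p(x)$. Hence
\[
 f(x,z)=\bigl(Bx,\ P(\chi(x),p(x))\,z\bigr)
\]
is a smooth diffeomorphism of $M$.

The bundle $E^c$ tangent to the fibers is invariant. In the fiber metric pulled
back from $X$, both $Tf$ and $Tf\inv$ have norm at most $\gamma$ on $E^c$. On
$TM/E^c$ the derivative is $B$. Since $\mu>\gamma$, the graph transform gives
continuous invariant line bundles $E^u$ and $E^s$ which project isomorphically
onto the eigendirections of $B$. So $f$ is partially hyperbolic.

A segment of a strong leaf in $\tM$ projects to a straight segment in $\R^2$ of
comparable length, and the projection $\tM\to\R^2$ is Lipschitz. Thus $W^s$ and
$W^u$ are quasi-isometric. So is $W^c$, because its leaves are the fibers of a
compact bundle and their fundamental group $\Z^n$ is undistorted in $\Z^d$.

A linear foliation of $\T^d$ with compact leaves is a product fibration. A
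homeomorphism from $W^c$ to such a foliation would therefore trivialize the
bundle $M\to\T^2$ topologically. Its monodromy $\theta$ would then be
topologically isotopic to the identity, which is not the case.
\end{proof}

The second example is algebraic. One commutator keeps the strong leaves
undistorted, and another makes the center holonomy a shear.

\begin{proof}[Proof of Theorem \ref{holonomy}.]
Regard $\R^2$ as a ring with coordinatewise multiplication. The two real
embeddings of $\mathbb Q(\sqrt5)$ identify its ring of integers with a lattice
$\mathcal O\subset\R^2$. This lattice contains the unit $u=(\beta,\beta\inv)$,
where $\beta=(3+\sqrt5)/2$. Let $N=\R\times(\R^2)^4$, with product
\begin{multline*}
 (t;x,y,v,z)\,(t';x',y',v',z')\\
 =(t+t';\,x+x',\,y+y',\,v+v',\,z+z'+xy'+tv').
\end{multline*}
The lattice $\Gamma=\Z\times\mathcal O^4$ is preserved by the automorphism
\[
 A(t;x,y,v,z)=(t;\,ux,\,uy,\,u^2v,\,u^2z).
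\]
The induced map of $\Gamma\backslash N$ is partially hyperbolic. Its foliations
are given by the cosets of $N^-$, of $N^+$, and of $C=N^0=\{(t;0,0,0,0)\}$.

Each of $N^\pm$ is the product of a Heisenberg group, in the coordinates
$x,y,z$, with a line, in the coordinate $v$. For an element of $N^\pm$, apply
\eqref{ballbox} once in $N^\pm$ and once in $N$. In both groups, one plus its
distance from the identity is comparable to $1+|x|+|y|+|v|+|z|^{1/2}$. So $W^s$
and $W^u$ are quasi-isometric. The same is true of $W^c$, since $t$ is a
homomorphism to $\R$.

Let $\Gamma'\subset\Gamma$ have finite index. For $g=(t;x,y,v,z)$,
\[
 g\,(s;0,0,0,0)\,g\inv=(s;0,0,0,-sv).
\]
The center leaf through $\Gamma'g$ is a circle exactly when this element lies in
$\Gamma'$ for some $s\ne0$, that is, when $v$ lies in the rational span of
$\mathcal O$. Otherwise it is a line. Both cases occur.

The leaf through the identity is a circle, whose fundamental group is generated
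by $(s;0,0,0,0)$ for some integer $s\ne0$. This element acts on $N/C$ by
\[
 (x,y,v,z)\mapsto(x,y,v,z+sv).
\]
The germ of this map at the origin is the holonomy of the leaf, and it has
infinite order.
\end{proof}

\end{document}
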